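\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\KMS}{\ensuremath{\operatorname{KMS}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SI}{\mathbb{S}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TS}{\mathcal{T}^{\mathscr{S}}_\theta}
\newcommand{\AS}{\mathcal{A}^{\mathscr{S}}_\theta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[KMS states of Toeplitz noncommutative solenoids]{A short computation of the KMS
states of Toeplitz noncommutative solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
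\subjclass{46L55 (primary); 46L30, 37A55 (secondary)}

\begin{abstract}
We give a short proof of the theorem of Brownlowe, Hawkins and Sims on the KMS states of
Toeplitz noncommutative solenoids. At each positive inverse temperature these states are
parametrised by the probability measures on a solenoid, and the solenoid permutes the
extreme ones freely and transitively. At inverse temperature zero there is just one. The
parametrisation comes from one geometric series and two weak$^*$ limits, with no analysis
of subinvariant measures. The theorem requires the rotation angles to be compatible as
real numbers. Our argument also finds all the KMS states when the angles are compatible
only modulo $\Z$, and shows that the conclusions can then fail.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a direct computation of the KMS states of the Toeplitz noncommutative
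solenoids $\TS$. These algebras were introduced by Brownlowe, Hawkins and Sims \cite{BHS}
as extensions of the noncommutative solenoids $\AS$ of Latr\'emoli\`ere and Packer
\cite{LP}. Each is a direct limit of Toeplitz noncommutative tori whose rotation angles
satisfy $N^2\theta_{j+1} = \theta_j$. The main result of \cite{BHS}, Theorem~6.6,
identifies the $\KMS_\beta$ simplex for $\beta > 0$ with the probability measures on the
classical solenoid $\Sol$, and also settles the cases $\beta \le 0$.

We know of two earlier proofs. The one in \cite{BHS} uses \cite{AaHR} to express the KMS
simplex as a projective limit of simplices of subinvariant measures on the circle. It
finds the extreme points of these by approximating the circle with finite cycles, and
then follows them through the projective limit. Afsar, an Huef, Raeburn and Sims
\cite{AaHRS} proved a higher-rank version for $\beta > 0$. They also classify the KMS
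states of each building block and derive a continuously parametrised subinvariance
relation, but they solve that relation by a Laplace-type transform. This gives them an
explicit formula for the states, which in rank one is~\eqref{eq:main} below.

The hypothesis of the theorem needs care. In \cite{BHS} the equation $N^2\theta_{j+1} =
\theta_j$ is imposed in $\R/\Z$. It is pointed out in \cite[Remark~2.2]{AaHRS} that the
arguments of both papers need it to hold in $\R$. (There is also a corrigendum
\cite{BHScorr}, whose text we have not been able to consult.) We prove every assertion of
\cite[Theorem~6.6]{BHS} under the latter reading in Theorem~\ref{thm:main}. Under the
former reading the statement is false, as we show by example, and
Theorem~\ref{thm:general} gives the correct answer for every $\theta$. We have not found
that result in the literature.

Our proof works in $\TS$ itself. This algebra is generated by unitaries $U_q$ and
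isometries $V_t$, indexed by $\Z[1/N]$ and its positive cone, which commute up to a
scalar $\chi(qt)$. Everything rests on the fact that the number
\[
    \frac{1 - e^{-\beta t}}{1 - e^{-\beta t}\chi(qt)}
\]
arises in two ways. It is the value at $U_q$ of a Gibbs sum along $0, t, 2t, \dots$. It
is also the factor that relates the value at $U_q$ of an arbitrary $\KMS_\beta$ state to
that of its normalised compression by $1 - V_tV_t^*$. As $t = N^{-j}$ tends to $0$, the
first description constructs KMS states and the second shows that there are no others.
Positivity is automatic in both directions, because we only take limits of states. So we
need no classification for the building blocks, no projective limit of simplices, and no
solution of a subinvariance relation.

Gibbs sums and compression by a gap projection are standard tools for Toeplitz algebras
\cite{EL, LN, LR}. The generators that we use, the form of Lemma~\ref{lem:char} and the
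formula~\eqref{eq:main} come from \cite{AaHRS}, and our limit over shrinking gaps is a
counterpart, for Fourier coefficients, of the inversion of the transform used there. What
we add is the observation that these tools, applied once in the limit algebra, do the
whole job. We use no result of \cite{BHS} or \cite{AaHRS}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. In
Section~\ref{sec:TNCS} we describe $\TS$ by generators and relations and state the two
theorems. Section~\ref{sec:gaps} contains the argument sketched above, and in
Section~\ref{sec:proofs} we deduce the theorems by evaluating the limit of the displayed
number.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N \ge 2$ is an integer, $\SI := \R/\Z$ and $t_j := N^{-j}$ for $j \in \N$.
We write $\Gamma$ for the discrete group $\Z[1/N]$, and $\Gamma_+ := \Gamma \cap
[0,\infty)$. Each element of $\Gamma$ is an integer multiple of $t_j$ for all large $j$.

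\subsection*{The solenoid}
The compact group $\Sol := \{(z_j)_{j=0}^\infty \in \SI^{\N} : Nz_{j+1} = z_j\}$ is dual
to $\Gamma$ under the pairing $\langle z, nt_j\rangle = e^{2\pi i n z_j}$, so $C(\Sol)
\cong C^*(\Gamma)$. We write $M(X)$ for the weak$^*$-compact simplex of Borel probability
measures on a compact metrisable space $X$. A measure $\mu \in M(\Sol)$ is determined by
its Fourier coefficients $\hat\mu(q) := \int \langle z,q\rangle\,d\mu(z)$, $q \in \Gamma$.

\subsection*{Toeplitz noncommutative tori}
For $\gamma \in \SI$ put $R_\gamma(x) := x - \gamma$. The Toeplitz algebra
$\TT(E_\gamma)$ of the topological graph $E_\gamma = (\SI, \SI, \id, R_\gamma)$ is, by
definition \cite{Katsura}, generated by a linear map $\psi$ and a homomorphism $\pi$ on
$C(\SI)$ that are universal for the relations
\[
\pi(g)\psi(f) = \psi(gf),\quad \psi(f)\pi(g) = \psi(f\,(g\circ R_\gamma)),\quad
\psi(f)^*\psi(g) = \pi((\bar f g)\circ R_\gamma^{-1}).
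\]
These imply that $\pi$ is unital, that $s := \psi(1)$ is an isometry, that $\psi(f) =
\pi(f)s$, and that $s\pi(g) = \pi(g\circ R_\gamma)s$. Conversely, if a unital $\pi$ and
an isometry $s$ satisfy this last identity, then $\psi(f) := \pi(f)s$ satisfies all three
relations. It is enough to impose the identity for the unitary generator $g(x) = e^{2\pi
ix}$. Hence $\TT(E_\gamma)$ is universal for a unitary $u$ and an isometry $s$ with $us =
e^{2\pi i\gamma}su$. Requiring $s$ to be unitary gives the rotation algebra.

\subsection*{KMS states}
Let $\alpha$ be a strongly continuous action of $\R$ on a unital $C^*$-algebra $A$, and
let $\BB$ be a dense $\alpha$-invariant $*$-subalgebra of analytic elements. A state
$\phi$ is a \emph{$\KMS_\beta$ state} if it is $\alpha$-invariant and
\begin{equation}\label{eq:KMS}
    \phi(xy) = \phi(y\alpha_{i\beta}(x))\quad\text{for all $x,y \in \BB$.}
\end{equation}
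The choice of $\BB$ does not matter, and invariance is automatic when $\beta \ne 0$
\cite[Section~5.3.1]{BR}. For $\beta = 0$ these are the invariant tracial states, as in
\cite{BHS}. We write $\KMS_\beta(A,\alpha)$ for the set of $\KMS_\beta$ states.

\section{The Toeplitz noncommutative solenoid and its dynamics}\label{sec:TNCS}

Let $\Xi_N$ be the set of sequences $(\theta_j)_{j=0}^\infty$ in $\SI$ with
$N^2\theta_{j+1} = \theta_j$. Fix $\theta \in \Xi_N$, and let $u_j, s_j$ be the
generators of $\TT(E_{\theta_j})$. The algebra $\TS$ is the direct limit of the
$\TT(E_{\theta_j})$ under the homomorphisms given by $u_j \mapsto u_{j+1}^N$ and $s_j
\mapsto s_{j+1}^N$, and $\AS$ is the corresponding limit of rotation algebras. Working in
$\TS$, put
\[
    U_{nt_j} := u_j^n,\qquad V_{mt_j} := s_j^m,\qquad \chi(nt_j^2) := e^{2\pi in\theta_j}
    \qquad (n \in \Z,\ m,j \in \N).
\]
These formulas consistently define a unitary representation $U$ of $\Gamma$, an isometric
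representation $V$ of $\Gamma_+$ and a character $\chi$ of $\Gamma$, and
\begin{equation}\label{eq:rel}
    U_qV_t = \chi(qt)V_tU_q \quad\text{for $q \in \Gamma$ and $t \in \Gamma_+$.}
\end{equation}
Any pair of such representations satisfying~\eqref{eq:rel} gives compatible
representations of the $\TT(E_{\theta_j})$, so $\TS$ is universal for~\eqref{eq:rel}.
Likewise $\AS$ is universal for pairs in which every $V_t$ is unitary. That is, it is the
quotient of $\TS$ by the ideal generated by the \emph{gap projections} $P_t := 1 -
V_tV_t^*$.

Taking adjoints in~\eqref{eq:rel} gives $V_t^*U_q = \chi(qt)U_qV_t^*$, and therefore
\begin{equation}\label{eq:gap}
    P_tU_q = U_qP_t = U_q - \chi(qt)V_tU_qV_t^*.
\end{equation}
Since $V_b^*V_a$ is either $V_{a-b}$ or $V_{b-a}^*$, the span $\BB$ of the elements
$V_aU_qV_b^*$, for $a,b \in \Gamma_+$ and $q \in \Gamma$, is a dense $*$-subalgebra. The
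universal property provides commuting, strongly continuous actions $\alpha$ of $\R$ and
$\lambda$ of $\Sol$ such that
\[
    \alpha_r(V_aU_qV_b^*) = e^{ir(a-b)}V_aU_qV_b^*
    \quad\text{and}\quad
    \lambda_z(V_aU_qV_b^*) = \langle z,q\rangle V_aU_qV_b^*.
\]
The elements of $\BB$ are analytic for $\alpha$. This $\alpha$ is the dynamics of
\cite{BHS}, and $\lambda$ is the action used there, up to replacing $z$ by $-z$.

To say that $\theta$ lifts to real numbers satisfying $N^2\theta_{j+1} = \theta_j$ is to
say that $\theta_j = \eta/N^{2j} + \Z$ for some $\eta \in \R$, or equivalently that
$\chi(t) = e^{2\pi i\eta t}$. The assumption in \cite{BHS} that the $\theta_j$ are
nonzero forces $\eta \ne 0$. So the theorem of Brownlowe, Hawkins and Sims, together with
the formula of \cite[Theorem~2.7]{AaHRS}, reads as follows.

\begin{thm}\label{thm:main}
Suppose that $\theta_j = \eta/N^{2j} + \Z$ for all $j$, where $\eta \in \R\setminus\{0\}$.
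\begin{enumerate}
\item For each $\beta > 0$ there is an affine homeomorphism $\mu \mapsto \phi_\mu$ of
    $M(\Sol)$ onto $\KMS_\beta(\TS,\alpha)$ such that
    \begin{equation}\label{eq:main}
        \phi_\mu(V_aU_qV_b^*)
        = \delta_{a,b}\,e^{-\beta a}\,\frac{\beta}{\beta - 2\pi i\eta q}\,\hat\mu(q).
    \end{equation}
    The action $\lambda$ induces a free and transitive action of $\Sol$ on the extreme
    $\KMS_\beta$ states.
\item There is exactly one $\KMS_0$ state. It factors through $\AS$, and no other KMS
    state does.
\item If $\beta < 0$, then $\KMS_\beta(\TS,\alpha)$ is empty.
\end{enumerate}
\end{thm}

For general $\theta \in \Xi_N$, let $H$ be the set of $q \in \Gamma$ for which there
exists $\omega(q) \in \R$ with
\[
    \chi(qt) = e^{i\omega(q)t}\quad\text{for all $t \in \Gamma$.}
\]
Since $\Gamma$ is dense in $\R$, the number $\omega(q)$ is unique. So $H$ is a subgroup
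and $\omega$ is additive. Put $H_\beta := H$ for $\beta > 0$ and $H_0 := \ker\omega$, and
let $H_\beta^\perp \subseteq \Sol$ be the annihilator of $H_\beta$. Note that $H =
\Gamma$ if and only if $\chi(t) = e^{2\pi i\eta t}$ for some $\eta \in \R$.

\begin{thm}\label{thm:general}
Let $\theta \in \Xi_N$ be arbitrary. For each $\beta \ge 0$ there is an affine
homeomorphism of $M(\Sol/H_\beta^\perp)$ onto $\KMS_\beta(\TS,\alpha)$ that intertwines
translation with the action induced by $\lambda$. There are no $\KMS_\beta$ states for
$\beta < 0$, and a $\KMS_\beta$ state factors through $\AS$ if and only if $\beta = 0$.
\end{thm}

Thus $\lambda$ is always transitive on the extreme $\KMS_\beta$ states, and for $\beta >
0$ it acts freely on them precisely when $H = \Gamma$. (We do not consider other actions
of $\Sol$.)

\begin{remarks}
The following two sequences lie in $\Xi_N$ and have no zero terms, but violate the
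conclusions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Take $N = 2$ and $\theta_j = \frac13 + \Z$ for all $j$. Then $\ker\chi = 3\Gamma$,
    so $H_0 = 3\Gamma$ and there are infinitely many $\KMS_0$ states.
\item Put $x_0 := \frac12$ and $x_{j+1} := (x_j + \epsilon_j)/N^2$, where $\epsilon_j =
    1$ if $j$ is a square and $\epsilon_j = 0$ otherwise. Then $0 < x_j < 1$, and we take
    $\theta_j := x_j + \Z$. As $m \to \infty$ we have $x_{m^2} \to 0$, and hence
    $x_{m^2+k} \to N^{-2k}$ for each $k \ge 1$. If $H$ were nonzero, it would contain an
    integer $d \ge 1$. Then $e^{2\pi idx_j} = e^{i\omega(d)t_j^2} \to 1$, which gives the
    absurdity $dN^{-2k} \in \Z$ for all $k$. So $H = \{0\}$, and there is only one
    $\KMS_\beta$ state for each $\beta \ge 0$.
\end{enumerate}
\end{remarks}

\section{Gibbs sums and gap projections}\label{sec:gaps}

In this section $\theta \in \Xi_N$ is arbitrary. We begin by reducing the KMS condition
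to a formula, as in \cite[Proposition~3.3]{AaHRS}.

\begin{lemma}\label{lem:char}
Let $\beta \in \R$. A state $\phi$ of $\TS$ is a $\KMS_\beta$ state if and only if
\begin{equation}\label{eq:char}
    \phi(V_aU_qV_b^*) = \delta_{a,b}\,e^{-\beta a}\phi(U_q)
    \quad\text{for all $a,b \in \Gamma_+$ and $q \in \Gamma$.}
\end{equation}
\end{lemma}
\begin{proof}
For a $\KMS_\beta$ state, invariance gives~\eqref{eq:char} when $a \ne b$,
and~\eqref{eq:KMS} with $x = V_a$ and $y = U_qV_a^*$ gives it when $a = b$.

Conversely, \eqref{eq:char} implies that $\phi$ is $\alpha$-invariant. The $x \in \BB$
that satisfy~\eqref{eq:KMS} for all $y \in \BB$ form a subalgebra, so it suffices to
treat $x = U_p$, $V_t$ and $V_t^*$, with $y = V_aU_qV_b^*$. For $x = U_p$, invariance
makes both sides vanish unless $a = b$, and then $U_p$ commutes with $y$. For $x = V_t$,
both sides vanish unless $b = a + t$, and then
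\[
    \phi(V_ty) = e^{-\beta(a+t)}\phi(U_q) = e^{-\beta t}\phi(V_aU_qV_a^*)
    = e^{-\beta t}\phi(yV_t).
\]
The case $x = V_t^*$ follows from this one by taking adjoints.
\end{proof}

Combining \eqref{eq:gap} and~\eqref{eq:char}, we see that every $\KMS_\beta$ state $\phi$
satisfies
\begin{equation}\label{eq:key}
    \phi(U_qP_t) = \big(1 - e^{-\beta t}\chi(qt)\big)\phi(U_q),
    \quad\text{and in particular}\quad \phi(P_t) = 1 - e^{-\beta t}.
\end{equation}

\begin{lemma}\label{lem:zero}
Let $\phi$ be a $\KMS_\beta$ state of $\TS$. Then $\beta \ge 0$, and $\phi$ factors
through $\AS$ if and only if $\beta = 0$. If $\beta = 0$ and $\chi(qt) \ne 1$ for some $t
\in \Gamma_+$, then $\phi(U_q) = 0$.
\end{lemma}
\begin{proof}
Since $1 - e^{-\beta} = \phi(P_1) \ge 0$, we have $\beta \ge 0$. If $\beta > 0$, then
$\phi(P_1) \ne 0$, so $\phi$ does not factor. If $\beta = 0$, then $\phi$ is a trace with
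$\phi(P_t) = 0$, so the Cauchy--Schwarz inequality gives $\phi(xP_ty) = \phi(yxP_t) = 0$
for all $x,y$. Hence $\phi$ factors, and~\eqref{eq:key} becomes $(1 - \chi(qt))\phi(U_q)
= 0$.
\end{proof}

The next proposition is the heart of the paper. Its hypothesis will turn out to hold for
every $\theta$.

\begin{proposition}\label{prop:core}
Let $\beta > 0$, and suppose that for each $q \in \Gamma$ the numbers
\[
    c_j(q) := \frac{1 - e^{-\beta t_j}}{1 - e^{-\beta t_j}\chi(qt_j)}
\]
converge to some $c(q)$ as $j \to \infty$. Then for each $\mu \in M(\Sol)$ there is a
$\KMS_\beta$ state $\phi_\mu$ with
\begin{equation}\label{eq:phimu}
    \phi_\mu(V_aU_qV_b^*) = \delta_{a,b}\,e^{-\beta a}c(q)\hat\mu(q),
\end{equation}
and every $\KMS_\beta$ state is of this form.
\end{proposition}
\begin{proof}
The operators on $\ell^2(\Gamma_+)$ given by $\sigma(V_t)e_p = e_{p+t}$ and
$\sigma(U_q)e_p = \chi(qp)e_p$ satisfy~\eqref{eq:rel}, so they define a representation
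$\sigma$ of $\TS$. Consider the states
\[
    \rho_j(x) := (1 - e^{-\beta t_j})\sum_{n=0}^\infty e^{-\beta nt_j}
        \big(\sigma(x)e_{nt_j} \mid e_{nt_j}\big).
\]
The inner product $(\sigma(V_aU_qV_b^*)e_p \mid e_p)$ equals $\chi(q(p-a))$ if $a = b \le
p$, and is $0$ otherwise. So once $j$ is large enough that $a = mt_j$ with $m \in \N$,
\[
    \rho_j(V_aU_qV_b^*)
    = \delta_{a,b}(1 - e^{-\beta t_j})\sum_{n=m}^\infty e^{-\beta nt_j}\chi(qt_j)^{n-m}
    = \delta_{a,b}\,e^{-\beta a}c_j(q).
\]
Let $\rho$ be a weak$^*$ cluster point of $(\rho_j)$. Then $\phi_\mu(x) := \int
\rho(\lambda_z(x))\,d\mu(z)$ is a state satisfying~\eqref{eq:phimu}, and it is a
$\KMS_\beta$ state by Lemma~\ref{lem:char}.

Now let $\phi$ be any $\KMS_\beta$ state. The state $x \mapsto
\phi(P_{t_j}xP_{t_j})/\phi(P_{t_j})$, composed with the homomorphism $C(\Sol) \cong
C^*(\Gamma) \to \TS$ induced by $U$, is integration against some $\mu_j \in M(\Sol)$.
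Since $P_{t_j}$ commutes with $U_q$, Equation~\eqref{eq:key} says that
\[
    \phi(U_q) = c_j(q)\hat\mu_j(q)\quad\text{for all $j$ and $q$.}
\]
If $\mu$ is a weak$^*$ cluster point of $(\mu_j)$, it follows that $\phi(U_q) =
c(q)\hat\mu(q)$ for all $q$. So $\phi = \phi_\mu$ by Lemma~\ref{lem:char}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta > 0$. Since $\chi(t) = e^{2\pi i\eta t}$ and $t_j \to 0$, we have
\[
    c_j(q) = \frac{1 - e^{-\beta t_j}}{1 - e^{-(\beta - 2\pi i\eta q)t_j}}
    \longrightarrow \frac{\beta}{\beta - 2\pi i\eta q}.
\]
By Proposition~\ref{prop:core}, the formula~\eqref{eq:main} defines a surjection of
$M(\Sol)$ onto $\KMS_\beta(\TS,\alpha)$. The formula shows that this map is affine and
continuous, and it is injective because the limit above is never $0$. By compactness it
is a homeomorphism. The extreme $\KMS_\beta$ states are therefore the $\phi_{\delta_w}$
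for $w \in \Sol$, and~\eqref{eq:main} gives $\phi_{\delta_w}\circ\lambda_z =
\phi_{\delta_{w+z}}$. This proves~(1).

Fix $\mu$ and let $\beta \downarrow 0$. Since $\eta \ne 0$, any weak$^*$ cluster point
$\tau$ of the states~\eqref{eq:main} satisfies $\tau(V_aU_qV_b^*) =
\delta_{a,b}\delta_{q,0}$, and is a $\KMS_0$ state by Lemma~\ref{lem:char}. If $q \ne 0$,
then $\chi(qt_j) \ne 1$ for large $j$, so every $\KMS_0$ state vanishes at $U_q$ by
Lemma~\ref{lem:zero}. Hence $\tau$ is the only $\KMS_0$ state, by Lemma~\ref{lem:char}
again. The rest of (2) and~(3) is contained in Lemma~\ref{lem:zero}.
\end{proof}

Theorem~\ref{thm:main} is now established. For arbitrary $\theta$, the only new task is
to find the limit of the $c_j(q)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\beta > 0$. If $q \in H$, then $c_j(q) \to \beta/(\beta - i\omega(q))$ as above. We
claim that $c_j(q) \to 0$ for all other $q$. Suppose that $|c_j(q)| \ge \varepsilon > 0$
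for all $j$ in an infinite set $J$. For these $j$,
\[
    |1 - \chi(qt_j)| \le |1 - e^{-\beta t_j}\chi(qt_j)| + (1 - e^{-\beta t_j})
    \le (\varepsilon^{-1} + 1)\beta t_j,
\]
so $\chi(qt_j) = e^{iw_jt_j}$ for a bounded real sequence $(w_j)_{j \in J}$. After
shrinking $J$, we may assume that $w_j \to w$. Each $t \in \Gamma$ lies in $t_j\Z$ for
large $j$, so $\chi(qt) = e^{iw_jt}$ for large $j \in J$, and hence $\chi(qt) = e^{iwt}$.
Thus $q \in H$, proving the claim. So Proposition~\ref{prop:core} applies, with a
function $c$ that is nonzero exactly on $H$.

As $\beta \downarrow 0$, this function converges pointwise to the indicator function
$1_{H_0}$. Taking weak$^*$ cluster points and applying Lemma~\ref{lem:char}, we obtain
for each $\mu$ a $\KMS_0$ state $\phi_\mu$ that satisfies~\eqref{eq:phimu} with $\beta =
0$ and $c = 1_{H_0}$. Conversely, a $\KMS_0$ state $\phi$ vanishes at $U_q$ for $q \notin
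H_0$ by Lemma~\ref{lem:zero}. So it equals $\phi_\mu$ for the measure with $\hat\mu(q) =
\phi(U_q)$.

For every $\beta \ge 0$, then, the $\KMS_\beta$ states are the $\phi_\mu$, and $\phi_\mu
= \phi_\nu$ if and only if $\hat\mu$ and $\hat\nu$ agree on $H_\beta$. As $H_\beta$ is
the dual of $\Sol/H_\beta^\perp$, this happens if and only if $\mu$ and $\nu$ have the
same image in $M(\Sol/H_\beta^\perp)$. Every element of $M(\Sol/H_\beta^\perp)$ is such
an image, because states extend from $C(\Sol/H_\beta^\perp)$ to $C(\Sol)$. We therefore
have a bijection of $M(\Sol/H_\beta^\perp)$ onto $\KMS_\beta(\TS,\alpha)$.
By~\eqref{eq:phimu} it is affine, equivariant and continuous, and so it is a
homeomorphism. Lemma~\ref{lem:zero} gives the remaining assertions.
\end{proof}

\end{document}
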